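# The tree of leftmost geodesic rays in every infinite Boltzmann planar map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzinski proved that the leftmost geodesic rays of a hyperbolic random triangulation form a geometric Galton–Watson tree, which cuts the map into independent strips. We prove this for every Boltzmann map of the plane. Faces may have arbitrary degrees, odd or even, and there is no moment or regularity assumption. We give the offspring parameter explicitly and deduce sharp almost sure asymptotics for the volume of balls in the hyperbolic case.

## 1. Introduction

### 1.1. Previous results

The planar stochastic hyperbolic triangulations were introduced by Curien [10], who proved sharp exponential growth of their hulls. For their type-I version $\mathbb T_\lambda$, Budzinski [1, Theorem 1] proved that the leftmost geodesic rays form a Galton–Watson tree with offspring law $m_\lambda(1-m_\lambda)^{k-1}$, and that the strips between the rays are independent. Lions [15] recently showed that the same constant $m_\lambda$ governs typical distances in high-genus triangulations. For the uniform infinite triangulation and quadrangulation, confluence of geodesic rays is proved in [12, 13].

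The maps $\mathbb T_\lambda$ form a one-parameter family in the infinite-dimensional class of Boltzmann maps of the plane. Critical members of this class are studied in [8, 18]. The bipartite hyperbolic members were introduced in [3]; see also [11, Chapter 8]. Budzinski and Louf [4] obtained them as local limits of high-genus maps under a moment condition, and showed that their face degrees can have arbitrarily heavy tails.

The proof in [1] rests on Krikun's skeleton decomposition and on explicit formulas for triangulations. To my knowledge, neither the law of the geodesic tree nor the exact growth of balls was known for hyperbolic Boltzmann maps other than triangulations. We determine both for the whole class.

### 1.2. Definitions

Maps may have loops and multiple edges, and paths are sequences of edges. A *map of the plane* is a connected graph embedded in the plane so that every face is bounded and every compact set meets finitely many edges. It is rooted at a corner, namely the corner on the right of the root edge. The root vertex is $\rho$, and the *height* of a vertex is its graph distance to $\rho$.

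Fix nonnegative weights $q=(q_k)_{k\ge1}$ with $q_k>0$ for some $k\ge3$. The weight $w$ of a finite map with a distinguished face is the product of $q_{\deg f}$ over the other faces, called *inner* faces.

A *patch* of perimeter $p\ge1$ is a finite planar map whose distinguished face, the *hole*, is bounded by a simple cycle of length $p$. It is rooted at an inner corner. As in [4, 8], we write $e\subset M$ if $M$ is obtained by gluing into the hole of $e$ a map whose boundary need not be simple. A random map of the plane $M$ is *$q$-Boltzmann* if there are constants $C_p$ such that
$$\mathbb P(e\subset M)=C_p\,w(e)\qquad\text{for every patch $e$ of perimeter $p$.}$$

Two geodesics with the same endpoints can meet only at equal times. They therefore differ along a sequence of simple cycles, which we call *lenses*. As in [1], a geodesic is *leftmost* if, in every lens that it forms with another geodesic, the unbounded side is on its left. A ray from $\rho$ is leftmost if all its initial segments are leftmost geodesics.

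The union $T$ of the leftmost rays is a plane tree without leaves (Section 4). Cutting along $T$ splits the map into *strips*. One strip contains the root corner, and one starts between each pair of consecutive children of each vertex of $T$. The lowest vertex of a strip is its *apex*.

Let $U(x)=\sum_kq_kx^{k-1}$. Let $(R,S)$ be the least solution in $[0,\infty]^2$ of the classical equations [5, 6]
$$S=[z^0]\,U(z+S+R/z),\qquad R=1+[z^{-1}]\,U(z+S+R/z).\tag{1}$$
Put
$$Z_\ell=[z^0](z+S+R/z)^\ell,\qquad \kappa_j=\sum_{\ell\ge0}q_{\ell+j+2}Z_\ell,\qquad \kappa(x)=\sum_{j\ge0}\kappa_jx^j .$$
We show in Section 3 that a $q$-Boltzmann map of the plane exists if and only if
$$R,S<\infty\quad\text{and}\quad\kappa(\beta)=1\text{ for some }\beta>0.\tag{A}$$
Both $\beta$ and the law of the map are then unique.

### 1.3. New results

**Theorem 1.** *Let $M$ be any $q$-Boltzmann map of the plane. There is a unique $m\in(0,1]$ with*
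$$\sqrt m+\frac1{\sqrt m}=\frac{\beta-S}{\sqrt R},\tag{2}$$
*and the following hold.*

1. *$T$ is a Galton–Watson tree with offspring law $m(1-m)^{k-1}$, $k\ge1$. In particular, $T$ is a single ray if $m=1$.*
2. *Suppose $m<1$. There are random strips $\mathcal S^0,\mathcal S^1$ such that, given $T$, the strips are independent, the root strip has the law of $\mathcal S^1$, and all the others have the law of $\mathcal S^0$. The strip $\mathcal S^1$ is $\mathcal S^0$ biased by its number of inner corners at the apex, and rooted at a uniform such corner.*

**Theorem 2.** *Suppose $m<1$. Let $X_n$ be the number of vertices of $T$ at height $n$, and let $V_n$ be the number of vertices of $M$ at height at most $n$. There are a constant $K\in(0,\infty)$ and an exponential random variable $\xi$ of mean one such that, almost surely,*
$$m^nX_n\to\xi\qquad\text{and}\qquad m^nV_n\to K\xi .$$

Theorem 1 of [1] is the case $q_k=\sqrt\lambda\,\mathbf 1_{k=3}$. For the bipartite maps of [4], with hyperbolicity parameter $\omega\ge1$, formula (2) becomes
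$$m=\big(\sqrt\omega-\sqrt{\omega-1}\big)^2,$$
whatever the law of the face degrees. Both facts are checked in Section 7.

Budzinski [2, Section 2] proved the following. Glue arbitrary one-ended strips into the faces of a supercritical Galton–Watson tree without leaves, so that its branches remain geodesics. Then almost surely the resulting map has bi-infinite geodesics and is *weakly anchored hyperbolic*: all geodesic triangles surrounding $\rho$ pass within a bounded distance of $\rho$. Theorem 1 therefore gives:

**Corollary 3.** *Every Boltzmann map of the plane with $m<1$ almost surely has bi-infinite geodesics and is weakly anchored hyperbolic.*

The proof cuts a hull of $M$ along leftmost geodesics into finite *blocks*. Up to an explicit density, the hull consists of a root block followed by i.i.d. blocks, stopped just before the first one that is too deep (Section 4). The square root of the tail of the depth satisfies an exact three-term recurrence (Section 2). This recurrence identifies $m$ without any assumption on $q$.

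## 2. Blocks and their depth

### 2.1. Slices

A *slice* is a finite planar map with three marked corners $O,A,B$ on its outer face. They split the contour into a left side $OA$, a base $AB$ and a right side $OB$. The left side is a geodesic, the right side is the unique geodesic between its ends, and the two sides meet only at $O$.

We use the following results of Bouttier and Guitter [6, Section 2 and Appendix A]; see also [7, Chapter 2]. There are sequences $R_n\uparrow R$ and $S_n\uparrow S$ for which the tridiagonal matrix indexed by $\{0,1,2,\dots\}$,
$$Q(n,n+1)=1,\qquad Q(n,n)=S_n,\qquad Q(n,n-1)=R_n,$$
has these properties.

- **(S1)** The total weight of slices with base length $\ell$, $|OA|\le a$ and $|OB|-|OA|=b-a$ is $Q^\ell(a,b)$.
- **(S2)** $S_n=U(Q)(n,n)$ for $n\ge0$, and $R_n=1+U(Q)(n,n-1)$ for $n\ge1$.
- **(S3)** $Z_\ell=\lim_nQ^\ell(n,n)$ is the total weight of finite planar maps with a rooted boundary of length $\ell$ and a marked vertex.

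### 2.2. The block measure

Take a slice whose two sides have the same length $D\ge0$ and whose base has length $\ell\ge0$. Extend each side by one edge, a *leg*, ending at a new vertex, a *tip*. Join the two tips over the base by an edge, the *lid*, and mark the lid with an integer $j\ge0$. The result is a *block* of *depth* $D$ and *apex* $O$.

Equivalently, a block is a map of the disc whose simple boundary consists of a marked lid and two sides of length $D+1$. Both tips have degree two, both sides are geodesics, and the right side is the unique geodesic between its ends.

Assume (A). Give a block the mass
$$\mu(B)=\beta^j\,q_{\ell+j+2}\,w(\text{its slice}).$$
By (S1), the total mass is $\sum_{\ell,j}\beta^jq_{\ell+j+2}Z_\ell=\kappa(\beta)=1$. So $\mu$ is a probability measure. Put
$$t_n=\mu(D>n),\qquad r_n=\sqrt{R_n}\ \ (n\ge1),\qquad r_0=0,\qquad r=\sqrt R.$$

**Lemma 4.** *All $t_n$ are positive, and for $n\ge1$,*
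$$(\beta-S_n)\sqrt{t_n}=r_n\sqrt{t_{n-1}}+r_{n+1}\sqrt{t_{n+1}}.\tag{3}$$
*Moreover $\beta\ge S+2r$, and $t_n/t_{n-1}\to m$, where $m$ is given by (2).*

Identities (5) and (6) below are analogues of the compatibility conditions for ladder operators of orthogonal polynomials [9].

*Proof.* Let $\tilde Q$ be the symmetric tridiagonal matrix with $\tilde Q(n,n)=S_n$ and $\tilde Q(n,n-1)=r_n$. Comparing weights of lattice paths gives
$$\tilde Q^\ell(n,n)=Q^\ell(n,n),\qquad r_n\tilde Q^\ell(n,n-1)=Q^\ell(n,n-1).$$
Both quantities are nondecreasing in $n$.

Let $\Phi=\sum_{\ell,j}q_{\ell+j+2}\beta^j\tilde Q^\ell$. This matrix is symmetric, and $\Phi_{n,n}=1-t_n$ by (S1). Telescoping gives the following identity of matrices with entries in $[0,\infty]$:
$$\beta\Phi+U(\tilde Q)=\tilde Q\Phi+U(\beta)I.\tag{4}$$
By (S2), the diagonal of (4) shows that $U(\beta)$ and $\Phi_{n,n+1}$ are finite. The entries next to the diagonal then show that $\Phi_{n-1,n+1}$ is finite.

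Set $b_n=\frac12(\beta-U(\beta))-r_n\Phi_{n,n-1}$. This sequence is nonincreasing. The $(n,n)$ entry of (4) reads
$$(\beta-S_n)t_n=b_n+b_{n+1}.\tag{5}$$
Since $t_n\to0$, it follows that $b_n\downarrow0$.

Multiply the $(n,n+1)$ entry of (4) by $r_{n+1}$ and the $(n,n-1)$ entry by $r_n$. Using (S2), we get
$$(\beta-S_n)r_{n+1}\Phi_{n,n+1}+R_{n+1}t_{n+1}=1+r_nr_{n+1}\Phi_{n-1,n+1},$$
$$(\beta-S_n)r_n\Phi_{n,n-1}+R_nt_{n-1}=1+r_nr_{n+1}\Phi_{n+1,n-1}.$$
The second identity also holds for $n=0$ with the convention $R_0t_{-1}=1$. Subtracting gives
$$(\beta-S_n)(b_{n+1}-b_n)=R_{n+1}t_{n+1}-R_nt_{n-1}.\tag{6}$$

Multiply (6) by $t_n$ and use (5). This shows that $b_n^2-R_nt_{n-1}t_n$ does not depend on $n$. It tends to zero, so
$$b_n=\sqrt{R_nt_{n-1}t_n}.$$
If $t_n=0$, then $t_{n+1}=b_n=b_{n+1}=0$, and (6) gives $R_nt_{n-1}=0$. Descending to $n=0$ gives $1=0$. So all $t_n$ are positive, and (5) becomes (3).

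Let $\sigma_n=\sqrt{t_n/t_{n-1}}\le1$. Then (3) reads
$$\beta-S_n=r_n/\sigma_n+r_{n+1}\sigma_{n+1}.\tag{7}$$
As $r_n\ge1$, we have $\sigma_n\ge1/\beta$. Hence $1/\sigma_n+\sigma_{n+1}\to(\beta-S)/r$. It follows that $\limsup\sigma_n$ and $\liminf\sigma_n$ both solve $\sigma+1/\sigma=(\beta-S)/r$. This equation has at most one solution in $(0,1]$, and it has one only if $\beta\ge S+2r$. ∎

Define the nondecreasing function
$$h(p)=\sum_{i=0}^{p-1}Z_i\beta^{-i}.$$
We have $h(0)=0$ and $h(1)=1$. Since $Z_i\le(S+2r)^i$, the function $h$ is bounded if $m<1$.

If $m=1$, then $h(p)$ is the expected number of visits to $0$ before time $p$ of a symmetric random walk with steps in $\{-1,0,1\}$. In this case $h$ is unbounded, and $h(a+b)\le h(a)+h(b)$ by the Markov property.

## 3. The constants $C_p$

Let $d=2$ if $q_k=0$ for all odd $k$, and $d=1$ otherwise. Adding faces and gluing adjacent boundary edges shows that the perimeters of patches of positive weight are exactly $d,2d,3d,\dots$. We set $C_p=0$ for every other integer $p$.

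**Proposition 5.** *A $q$-Boltzmann map of the plane exists if and only if (A) holds. Its law is then unique, and there is $c>0$ such that*
$$C_p=c\,\beta^ph(p)\qquad(p=d,2d,\dots).\tag{8}$$

The bipartite case is known [3, 4]. The proof below combines Budd's harmonic function $Z$ [8] with a ladder decomposition, as in [14]. We use Shanbhag's lemma [17]: if $v_n>0$, $a_j\ge0$, $a_1>0$ and $v_n=\sum_{j\ge0}a_jv_{n+j}$ for all $n\ge0$, then $v_n=v_0b^n$ for some $b>0$ with $\sum_ja_jb^j=1$.

*Proof.* **Necessity and uniqueness.** Let $W_j$ be the total weight of finite maps with a rooted boundary of length $j$, with $W_0=1$. Define
$$\nu(k-2)=q_k\ \ (k\ge1),\qquad \nu(-j-2)=2W_j\ \ (j\ge0).$$
Consider an edge of the hole of a patch contained in $M$. Either a new face lies behind it, or it is glued to another edge of the hole and encloses a finite map on one of two sides. Hence, with $0\cdot\infty=0$,
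$$C_p=\sum_i\nu(i)C_{p+i}\qquad(p\ge1).\tag{9}$$

Apply the same decomposition repeatedly to a finite pointed map, always following the part containing the marked vertex. By (S3), $Z_p$ is the total $\nu$-weight of walks from $p$ to $0$ that are positive before their last step. Thus, with $Z_p=0$ for $p<0$,
$$\sum_i\nu(i)Z_{p+i}=\begin{cases}Z_p,&p\ge1,\\ \kappa_{-p},&p\le0,\end{cases}\tag{10}$$
where the second case is the definition of $\kappa_j$.

For $i\ge1$, let $f_i$ be the weight of walks from $0$ to $-i$ that are nonnegative before their last step. Then $Z_p=\sum_if_iZ_{p-i}$ for $p\ge1$. Iterate (9), stop when the walk first goes below $p$, and discard unfinished walks. This gives
$$g_p:=C_p-\sum_if_iC_{p-i}\ge0.$$
Since $C\not\equiv0$, all $f_i$ are finite. Hence all $Z_p$ are finite. As $Z_1=S$ and $Z_2=S^2+2R$, both $R$ and $S$ are finite.

Inverting the convolution gives $C_p=\sum_{n=1}^pg_nZ_{p-n}$. By (10) and Tonelli's theorem, (9) becomes
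$$g_p=\sum_{j\ge0}\kappa_jg_{p+j}\qquad(p\ge1).\tag{11}$$
Both $g$ and $(\kappa_j)$ are supported on multiples of $d$.

By (1), $R\ge1+R\kappa_0$, so $\kappa_0<1$. Also $\kappa_d>0$, because some $q_k$ with $k\ge3$ is positive and $S>0$ when $d=1$. By (11), the first fact shows that $g$ has infinite support. The second then shows that $g$ is positive at $d,2d,\dots$. In particular, all $\kappa_j$ are finite.

Shanbhag's lemma gives $g_p=c\beta^p$ at these points, with $\kappa(\beta)=1$. This proves (A) and (8). Summing over the root face gives $\sum_kq_kC_k=1$, which determines $c$ and hence the law of $M$.

**Existence.** We use the usual peeling construction [3, 8, 10]. Assume (A), and define $C$ by (8), normalised by $C_2=1$. Then (11) holds, and so does (9).

Start with a root face of degree $k$ with probability $q_kC_k$. These probabilities sum to $C_2=1$. At each step choose an edge of the hole and make one of the moves counted in (9), passing from $e$ to $e'$ with probability $C_{p'}w(e')/(C_pw(e))$. For any deterministic rule for choosing the edge, each attainable patch $e$ is reached with probability $C_pw(e)$.

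Let the rule $\mathcal A$ choose an edge at the oldest vertex of the hole. If $p\ge3$, that vertex leaves the hole with probability at least $C_{p-2}/C_p\ge1/(3\beta^2)$. Here we used $Z_i\le\beta^i$, which follows from Lemma 4. If $p\le2$, the perimeter exceeds $2$ within two steps with probability bounded below. So every vertex eventually leaves the hole, and the patches exhaust a map of the plane $M$.

Fix a patch $e$. It is a possible outcome of some rule $\mathcal A'$ run for a fixed number of steps. Run $\mathcal A$ for $t$ steps, and then perform those steps of $\mathcal A'$ whose outcome is not yet known. Doing this in the opposite order gives the same possible final patches, hence the same probabilities. So in either order $\mathcal A'$ produces $e$ with probability $C_pw(e)$. Since $\mathcal A$ exhausts $M$, the probability that extra steps are needed after $\mathcal A$ tends to zero as $t\to\infty$. Thus $\mathbb P(e\subset M)=C_pw(e)$. ∎

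## 4. Cutting a hull into blocks

### 4.1. Hulls

Fix $n\ge0$. The subgraph of $M$ induced by the vertices of height greater than $n$ has a unique infinite component $G_n$. The remaining vertices induce a finite connected subgraph $F_n$. Call the edges between $F_n$ and $G_n$ *legs*. Each leg goes from height $n$ to height $n+1$.

Since $F_n$ and $G_n$ are connected, the legs are dual to a simple cycle. So they are cyclically ordered, with one face between each leg and the next. The contour of this face consists of the two legs, a walk of some length $\ell\ge0$ in $F_n$, and a walk of some length $j\ge0$ in $G_n$.

Keep $F_n$ and the legs, and give each leg its own upper endpoint, a *tip*. Join consecutive tips by a *lid* marked with the corresponding $j$. Call the result $H_n$.

It is an *$n$-hull*, by which we mean a map of the disc, rooted at an inner corner, with these properties:

- its boundary is a simple cycle of marked lids;
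- every boundary vertex has degree three and height $n+1$.

Let $H$ be an $n$-hull whose marks have sum $J\ge1$. Replace each lid by a path of $j$ edges, contracting it if $j=0$. This gives a patch $e(H)$ of perimeter $J$, and
$$H_n=H\iff e(H)\subset M.\tag{12}$$
Indeed, if $H_n=H$, then $M$ is obtained by gluing $G_n$ into $e(H)$. Conversely, any filling is infinite, connected, and joined to the other vertices only by the legs. It therefore lies above height $n$ and does not change the heights that are at most $n$. So it equals $G_n$.

### 4.2. Leftmost geodesics

An edge at $v$ is *descending* if its other endpoint is lower than $v$. Consider the following condition on a geodesic $\gamma$ from $\rho$:

$(*)$ At no interior vertex of $\gamma$ is there a descending edge strictly on the left of $\gamma$.

**Lemma 6.** *A geodesic ray is leftmost if and only if it satisfies $(*)$. A geodesic ending with a leg, in $M$ or in an $n$-hull, satisfies $(*)$ if and only if its part before the leg is leftmost.*

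*Proof.* Consider a lens ending at an interior vertex $v$ of $\gamma$. All its other vertices are lower than $v$. The part of $\gamma$ after $v$ avoids the lens and is connected, without meeting the lens, to infinity or to the outer face. So it lies on the unbounded side.

Consequently, the unbounded side is on the left of $\gamma$ exactly when the other branch of the lens reaches $v$ on the right of $\gamma$. Finally, every descending edge at $v$ that is not in $\gamma$ is the last edge of such a branch. ∎

Each leg ends exactly one geodesic satisfying $(*)$. To construct it, go downwards, at each vertex taking the first descending edge counterclockwise from the edge just used.

The two branches of a lens cannot both have the unbounded side on their left. So two leftmost geodesics from $\rho$ that share a vertex agree below it. Hence $T$ is a tree. For the same reason, the geodesics to the tips that satisfy $(*)$ form a tree in any $n$-hull. For $H_n$, call this tree $T_n$.

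Write $|_k$ for truncation at height $k$. Then
$$T_n|_k=T|_k\quad\text{for all sufficiently large }n.\tag{13}$$
To see this, note that removing the last edge from a branch of $T_{n+1}$ gives a branch of $T_n$. The first $n+1$ edges of a leftmost ray also form a branch of $T_n$. Thus the finite trees $T_n|_k$, $n\ge k$, decrease and contain $T|_k$. By König's lemma and Lemma 6, their intersection is $T|_k$.

### 4.3. The decomposition

Consider a plane tree whose leaves all have height $k$. It is coded by the sequence $(a_1,\dots,a_L)$ of heights at which consecutive leaves separate. Every finite sequence in $\{0,\dots,k-1\}$ codes exactly one such tree. This is the coding used for coalescent point processes [16].

A *rooted block* is a block with a marked inner corner at its apex. Let $\mu^\bullet$ give each rooted block the $\mu$-mass of the underlying block. Every block has at least one rooting.

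**Proposition 7.** *The $n$-hulls are in bijection with sequences $(B_0,\dots,B_{N-1})$, $N\ge1$, in which $B_0$ is a rooted block of depth $n$ and the other terms are blocks of depth at most $n$. The tree of the hull has code $(n-D(B_i))_{1\le i<N}$. Writing $j_i$ for the mark of $B_i$ and $J=j_0+\dots+j_{N-1}$, we have*
$$\mathbb P\big(H_n=(B_0,\dots,B_{N-1})\big)=c\,h(J)\,\mu^\bullet(B_0)\prod_{i=1}^{N-1}\mu(B_i).\tag{14}$$

*Proof.* Order the branches $\gamma_1,\dots,\gamma_N$ of the tree from left to right, starting from the root corner. Cutting along the tree gives $N$ discs, one for each lid.

For $1\le i<N$, the disc $B_i$ lies between $\gamma_i$ and $\gamma_{i+1}$, and its apex is the vertex where they separate. The disc $B_0$ has left side $\gamma_N$, right side $\gamma_1$ and apex $\rho$, and it contains the root corner.

All sides are geodesics. Suppose a disc contained a second geodesic from its apex to its right tip. The last edge of that geodesic not on the right side would violate $(*)$. So the discs are blocks.

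Conversely, given the blocks, build the tree of height $n+1$ with the stated code, and glue the blocks into its $N$ sectors. Label a vertex $v$ of $B_i$ by
$$n-D(B_i)+\operatorname{dist}_{B_i}(O,v).$$
These labels agree along glued sides, change by at most one along an edge, and vanish at $\rho$. Every other vertex has a neighbour with a smaller label. So the labels are the heights, and the result is an $n$-hull.

No descending edge enters a block at its apex. By uniqueness of the right geodesic, the only descending edge of a block at any other vertex of its right side belongs to that side. Hence all branches satisfy $(*)$, and the two constructions are inverse.

Finally, in $e(H)$ the face along a lid has degree $\ell+j+2$. Therefore $\beta^Jw(e(H))=\mu^\bullet(B_0)\prod_{i\ge1}\mu(B_i)$. Now (14) follows from (8) and (12). If $J=0$, both sides vanish. ∎

## 5. Proof of Theorem 1

Let $s_n=\mu^\bullet(D=n)$. By (14), $s_n>0$. It is also finite: in (14), take $N=2$ and fix a block $B_1$ of positive mass with $\ell=D=0$ and $j\ge1$.

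Define a reference probability $\mathbf P_n$ as follows. Take independent blocks
$$B_0\sim\mu^\bullet(\,\cdot\mid D=n),\qquad B_1,B_2,\ldots\sim\mu.$$
Put $N=\min\{i\ge1:D(B_i)>n\}$, and form the hull $(B_0,\dots,B_{N-1})$. By (14), the law of $H_n$ has density
$$\varepsilon_nh(J),\qquad\text{where}\quad\varepsilon_n=\frac{c\,s_n}{t_n}=\frac1{\mathbf E_nh(J)},\tag{15}$$
with respect to the law of this hull. Since $t_n\to0$ and $\mu(j\ge1)>0$, we have $J\to\infty$ in $\mathbf P_n$-probability.

Fix $k\ge1$ and let $n\ge k$. Call a block *deep* if $D>n-k$. The code of $T_n|_k$ lists the values $n-D$ of the deep blocks among $B_1,\dots,B_{N-1}$.

### 5.1. The tree when $m<1$

Here $h$ is bounded and nondecreasing. So the density (15) tends to $1$ in $L^1$, and the total variation distance between the two laws of the hull tends to zero.

Under $\mathbf P_n$, the deep blocks among $B_1,B_2,\dots$ are i.i.d. with law $\mu(\,\cdot\mid D>n-k)$. Let $\tau$ be a tree of height $k$ with code $(a_1,\dots,a_L)$. By (13) and Lemma 4,
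$$\mathbb P(T|_k=\tau)=\lim_{n\to\infty}\frac{t_n}{t_{n-k}}\prod_{i=1}^L\frac{t_{n-a_i-1}-t_{n-a_i}}{t_{n-k}}=m^k\prod_{i=1}^L(1-m)m^{k-a_i-1}.$$

The tree $\tau$ has $L+1$ leaves and $k+\sum_i(k-a_i-1)$ vertices of height less than $k$. So the right side is the product, over the latter vertices $v$, of $m(1-m)^{c_v-1}$, where $c_v$ is the number of children of $v$. This is the stated Galton–Watson law.

### 5.2. The strips when $m<1$

On the event $T|_k=\tau$, the strips whose apex has height less than $k$ are the root strip $\Sigma_0$ and strips $\Sigma_1,\dots,\Sigma_L$, listed from left to right.

Fix $u\ge1$. The *$u$-ball* of a strip or block is the submap formed by the edges with an endpoint at distance less than $u$ from the apex. We record the sides, and the root corner if there is one. This ball is determined by a bounded part of the map and of the tree along which we cut. So by (13), for large $n$, the $u$-ball of each $\Sigma_i$ equals that of the corresponding block of $H_n$.

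For any events $E_0,\dots,E_L$ depending on $u$-balls, it follows that
$$\mathbb P(\Sigma_i\in E_i\text{ for all }i\mid T|_k=\tau)=\lim_{n\to\infty}\mu^\bullet(E_0\mid D=n)\prod_{i=1}^L\mu(E_i\mid D=n-a_i).\tag{16}$$

Define $\mathcal S^1$ and $\mathcal S^0$ to have the laws of $\Sigma_0$ and $\Sigma_1$, respectively, given that $\rho$ has two children. Apply (16) with $k=L=1$ and one of the two events trivial. This gives
$$\mu^\bullet(E\mid D=n)\to\mathbb P(\mathcal S^1\in E),\qquad\mu(E\mid D=n)\to\mathbb P(\mathcal S^0\in E).\tag{17}$$
Substitute (17) back into (16), for arbitrary $k$, $\tau$ and $u$. This proves that, given $T$, the strips are independent with the stated laws.

Finally, let $x$ be a $u$-ball and let $x^\bullet$ be any rooting of it. Then
$$\mu^\bullet(x^\bullet\mid D=n)=\frac{\mu(D=n)}{s_n}\,\mu(x\mid D=n).$$
The prefactor lies in $[0,1]$ and depends only on $n$. Pass to a subsequence along which it converges. By (17), the probability that $\mathcal S^1$ has ball $x^\bullet$ is a constant multiple of the probability that $\mathcal S^0$ has ball $x$. This is the stated bias.

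### 5.3. The case $m=1$

Now $h$ is unbounded, so $\varepsilon_n\to0$. Let $I\ge1$ be the first index of a deep block, and let $A=\{D(B_I)\le n\}$. This is the event that $T_n|_k$ is not a path. By Lemma 4,
$$\mathbf P_n(A)=1-t_n/t_{n-k}\to0.$$

Put $J'=j_0+\dots+j_{I-1}$, and on $A$ write $J=J'+j_I+J''$. The variable $J'$ is at most $J$ and is independent of $B_I$. Given $A$, the variable $J''$ has the unconditional law of $J-j_0$. Subadditivity of $h$ and (15) give
$$\mathbb P(T_n|_k\text{ is not a path})\le2\,\mathbf P_n(A)+\frac{\varepsilon_n}{t_{n-k}}\sum_{i=n-k+1}^n\mu\big(h(j);D=i\big).$$

Apply (15) at level $i$:
$$\mu\big(h(j);D=i\big)\le\mu^\bullet\big(h(j);D=i\big)\le s_i\,\mathbf E_ih(J)=t_i/c.$$
So the probability above is at most $2\mathbf P_n(A)+k\varepsilon_n/c$, which tends to zero. By (13), $T|_k$ is almost surely a path, for every $k$. This completes the proof of Theorem 1. ∎

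## 6. Proof of Theorem 2

Assume $m<1$. Below, $\eta\in(0,1)$ is a constant that may change from line to line. Let $\|B\|$ be the total degree of the inner faces of a block, counting the lid as one edge.

**Lemma 8.** *The variable $\|B\|$ has an exponential moment under $\mu$. Moreover, $t_n=c_1m^n(1+O(\eta^n))$ for some $c_1>0$.*

*Proof.* Put $x=S+2r\cos\theta$, and write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$. Equations (1) read
$$S=\langle U(x)\rangle,\qquad r^2=1+r\langle U(x)\cos\theta\rangle.\tag{18}$$
Since $U(\beta)<\infty$ and $\beta>S+2r$, we may differentiate freely. Integration by parts gives $\langle U(x)\cos\theta\rangle=2r\langle U'(x)\sin^2\theta\rangle$ and
$$\alpha:=\langle U'(x)(1+\cos\theta)\rangle=\Big\langle\frac{U(S+2r)-U(x)}{4r\sin^2(\theta/2)}\Big\rangle=\kappa(S+2r)<1.$$

Replace $(S,r)$ by $(S',r')=(S+2\delta,r+\delta)$. To first order, the left sides of (18) increase by $2\delta$ and $2r\delta$. The right sides increase by $2\alpha\delta$ and $2\alpha r\delta$. So for small $\delta>0$, both left sides strictly exceed the right sides, and $S'+2r'<\beta$.

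Choose $y>1$ so close to $1$ that $y(S'+2r')<\beta$ and the two strict inequalities persist for the weights $y^kq_k$. The system (1) is monotone, so its least solution for these weights is at most $(r'^2,S')$. Since $\sum_jq_{\ell+j+2}\beta^j\le\beta^{-\ell-1}U(\beta)$, we obtain
$$\mu\big(y^{\|B\|}\big)\le U(\beta)\sum_{\ell\ge0}\beta^{-\ell-1}y^{\ell+3}(S'+2r')^\ell<\infty.$$

For $n\ge1$, a slice counted by $R-R_n$ or $S-S_n$ has a simple boundary of length greater than $n$. Its inner faces therefore have total degree greater than $n$. So both differences are $O(y^{-n})$. With $\sigma=\sqrt m<1$, equation (7) now gives
$$|\sigma_n-\sigma|\le\sigma|\sigma_{n+1}-\sigma|+O(y^{-n}).$$
Iterating yields $\sigma_n=\sigma+O(y^{-n})$. The claim follows from $t_n=t_0\prod_{i=1}^n\sigma_i^2$. ∎

By Theorem 1, $X_n$ is geometric with mean $m^{-n}$. So the martingale $m^nX_n$ converges almost surely to an exponential variable $\xi$ of mean one. We compare both $V_n$ and $X_{\lfloor n/2\rfloor}$ with the number $N=N_n$ of blocks of $H_n$.

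Let $\vartheta=(S+2r)/\beta<1$. Then $h(\infty)-h(p)=O(\vartheta^p)$, and
$$\mathbf E_n\vartheta^J\le t_n\sum_{i\ge0}\mu(\vartheta^j)^i=O(t_n).$$
Hence the density (15) satisfies
$$\varepsilon_nh(J)\le1+O(\eta^n).\tag{19}$$

Call a sequence of random variables *negligible* if its $L^1$ norms decay exponentially. Such a sequence tends to zero almost surely. By (19), for functions of $H_n$ it suffices to check negligibility under $\mathbf P_n$. There, $N$ is a stopping time of mean $1/t_n$. For square-integrable $\phi$, Wald's second identity gives
$$\mathbf E_n\Big[\Big(\sum_{i=1}^N\phi(B_i)-N\mu(\phi)\Big)^2\Big]\le\frac{\mu(\phi^2)}{t_n}.\tag{20}$$

**Blocks and the tree.** Let $k=\lfloor n/2\rfloor$, and let $Y_n$ be the number of vertices of $T_n$ at height $k$. Under $\mathbf P_n$,
$$Y_n=\sum_{i=1}^N\mathbf 1\{D(B_i)>n-k\}.$$
By (20) and Lemma 8, $m^k(Y_n-Nt_{n-k})$ is negligible. By Wald's first identity and (19),
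$$\mathbb EY_n\le(1+O(\eta^n))\,t_{n-k}/t_n=(1+O(\eta^n))\,m^{-k}.$$
Since $Y_n\ge X_k$ and $\mathbb EX_k=m^{-k}$, the sequence $m^k(Y_n-X_k)$ is negligible too. As $m^kt_{n-k}\sim t_n$, we conclude that $t_nN_n\to\xi$ almost surely.

**Blocks and the ball.** Let $\phi(B)\le\|B\|$ count the vertices of $B$ that are within distance $D$ of the apex and not on the right side. Every vertex of $T_n$ other than $\rho$ is a non-apex vertex of the left side of exactly one block. Therefore
$$V_n=1+\sum_{i=0}^{N-1}\phi(B_i).$$

A block has at most $\|B\|$ rootings, and $s_n\ge t_{n-1}-t_n$. By Cauchy–Schwarz and Lemma 8,
$$t_n\mathbf E_n\phi(B_0)\le\frac{t_n}{t_{n-1}-t_n}\,\mu\big(\|B\|^2;D=n\big)=O(\sqrt{t_n}),$$
$$t_n\mathbf E_n\phi(B_N)=\mu(\phi;D>n)=O(\sqrt{t_n}).$$
Together with (20), this shows that $t_nV_n-\mu(\phi)t_nN_n$ is negligible. Hence $m^nV_n\to K\xi$ almost surely, with $K=\mu(\phi)/c_1$. This constant is positive because $\phi\ge1$ whenever $D\ge1$. ∎

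## 7. Special cases

**Bounded face degrees.** If $q$ is finitely supported and $R,S<\infty$, then $\kappa$ is a nonconstant polynomial with nonnegative coefficients and $\kappa(0)<1$. So (A) holds. In particular, Theorem 1 applies to a one-parameter family of $k$-angulations for every $k\ge3$. In this setting, $\kappa(S+r(z+1/z))=1$ is the characteristic equation of the two-point function in [6], and $\sqrt m$ is its root in $(0,1]$.

**Triangulations.** In [1], a triangulation with a hole of perimeter $p$ and $v$ vertices occurs in $\mathbb T_\lambda$ with probability $c_\lambda(p)\lambda^v$. There, only fillings with a simple boundary are allowed.

Split our event $e\subset\mathbb T_\lambda$ according to the *collar* of the filling: the triangles touching its boundary, together with the finite regions they enclose. The possible collars depend only on $p$, and beyond the collar the boundary is simple. So $\mathbb P(e\subset\mathbb T_\lambda)$ is again $\lambda^v$ times a function of $p$. A patch with $F$ triangles has $v=(F+p)/2+1$ vertices. Hence $\mathbb T_\lambda$ is $q$-Boltzmann with $q_3=\sqrt\lambda$.

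Equations (1) and (A) become
$$S=q_3(S^2+2R),\qquad R=1+2q_3RS,\qquad q_3(\beta+S)=1.$$
Put $\mathsf h=\lambda R^3$. These equations give $R^2=1+8\mathsf h$ and $(\beta-S)^2/R=1/\mathsf h$. In particular $\mathsf h\le1/4$, and
$$\lambda=\frac{\mathsf h}{(1+8\mathsf h)^{3/2}},\qquad m=\frac{1-2\mathsf h-\sqrt{1-4\mathsf h}}{2\mathsf h}.$$
This is the constant $m_\lambda$ of [1].

**Bipartite maps.** Here $S=0$ and $Z_{2i}=\binom{2i}iR^i$. Comparing (8) with the formula for the constants $C_p$ in [4], whose $c_{\mathbf q}$ equals $4R$, gives $\beta^2=4R\omega$. So $m=(\sqrt\omega-\sqrt{\omega-1})^2$. By [4], the parameter $\omega$ and the law of the degree of the root face can be chosen independently. The law of the geodesic tree and the exponential growth rate in Theorem 2 depend only on $\omega$.
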